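\documentclass[reqno,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[prop]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}[1]{\,\mathrm{e}^{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Local large deviations for heavy-tailed sums from a single truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
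We give a short real-variable proof of the three theorems of Ercolani, Jansen and Ueltschi on precise local large and moderate deviations for sums of heavy-tailed, integer-valued random variables. The summands are truncated once, at a small power of $n$ that does not depend on the deviation. At most one summand exceeds this level, the others obey Cram\'er's local theorem, and what remains is a one-dimensional sum of positive terms, evaluated by Laplace's method. No analyticity assumption is needed, and the theorems extend to the weights $c\exp(-(\log k)^\beta)$ for all $\beta>1$.
\end{abstract}

\maketitle

\section{Introduction}

This article has two aims. The first is to give a short proof of the main result of Ercolani, Jansen and Ueltschi~\cite{eju}. That result consists of three theorems on the asymptotics of $\P(S_n=\mu n+N_n)$ for $N_n\gg\sqrt n$, where $S_n$ is a sum of independent, identically distributed variables with mean $\mu$ and weights such as $c\exp(-k^\alpha)$ or $c\exp(-(\log k)^\beta)$. For moderate $N_n$ the excess is shared among many small steps and the answer is Cram\'er's formula. For large $N_n$ most of it is taken by one big jump, whose size solves a non-convex variational problem. In between, the two contributions have to be added.

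The second aim is to remove hypotheses. The proof in~\cite{eju} continues the generating function analytically with a Lindel\"of integral, estimates its jump across a slit by steepest descent, and studies the saddle points of a bivariate phase. For this the weights must extend analytically to a half-plane. We need only a part of the real-variable assumptions of~\cite{eju}, and one of those in a weaker form.

The problem has a long history. The local theorems for stretched exponential weights are due to A.~V.~Nagaev~\cite{nagaev}; see~\cite{agl} for their role in the zero-range process. S.~V.~Nagaev~\cite{nagaev73} and Rozovskii~\cite{rozovskii} treated tail probabilities for more general laws. Borovkov and Mogul'skii~\cite{bm} and Mogul'skii~\cite{mogulskii} obtained integro-local theorems on the whole half-axis for semiexponential laws, a class that excludes logarithmic hazard functions. Probabilistic proofs are also available for neighboring statements: the big-jump domain (Denisov, Dieker and Shneer~\cite{dds}), the transition on the logarithmic scale (Brosset, Klein, Lagnoux and Petit~\cite{bklp}), and the transition for tails of intermediate regular variation (Berger, Birkner and Yuan~\cite{bby}).

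Our ingredients are known. The closest earlier argument is~\cite[Lemma~2.5]{dds}, inspired in turn by Rozovskii~\cite{rozovskii89}, which discards configurations with two or more summands above a truncation level. Our Lemma~\ref{lem:one} is a special case with an explicit error term, and we prove it in a few lines. Tilting truncated variables is the classical way to obtain Cram\'er's formula without exponential moments; see~\cite{il} for background and~\cite{bby} for a recent use. The variational problem comes from~\cite{nagaev,rozovskii,eju}, and the sum that we evaluate appears as a heuristic in~\cite[Section~2.1]{eju}. The simplification comes from the choice of the truncation level, $n^{1/r}$, where $r$ is the number of terms kept in the Cram\'er series. This level is high enough for Lemma~\ref{lem:one}. It is also so low that the tilt has bounded density and involves nothing about the tail except the existence of moments. One formula, Proposition~\ref{prop:reduction}, then covers all regimes. The proof is self-contained and uses no result from the works just cited.

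Section~\ref{sec:results} states the theorems and Section~\ref{sec:strategy} divides their proof into four steps. The probabilistic Steps~1 and~2 are carried out in Section~\ref{sec:truncation}, Step~3 is the calculus of Section~\ref{sec:laplace}, and Step~4 completes the proof in Section~\ref{sec:proofs}.

\section{Results}\label{sec:results}

We write $a_n\sim b_n$ for $a_n=(1+o(1))b_n$ and $a_n\ll b_n$ for $a_n/b_n\to0$. The letters $c,C$ denote positive constants that may change from line to line. Inequalities involving $n$ are claimed for large $n$.

\subsection{Preliminaries}

Let $X$ take values in $\N=\{1,2,\ldots\}$, with $\P(X=k)=p(k)=\exp(-q(k))>0$, and let $S_n$ be the sum of $n$ independent copies of $X$.

\begin{assumption}\label{ass}
On some half-line $(a,\infty)$, $a>0$, the numbers $q(k)$ are the values of a $C^3$ function $q$ such that
\begin{enumerate}
\item[(i)] $q'>0$ and $q''<0$;
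\item[(ii)] $xq'(x)\to\infty$ as $x\to\infty$;
\item[(iii)] $c_1|q''(x)|\le xq'''(x)\le c_2|q''(x)|$ with constants $c_1,c_2>0$;
\item[(iv)] $xq'(x)\le\alpha q(x)$ with a constant $\alpha\in(0,1)$.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. It follows from~\cite[Assumption~2.1]{eju}, which requires in addition that $xq'(x)/\log x\to\infty$ and that $x|q''(x)|$ be comparable to $q'(x)$. The analyticity conditions~\cite[Assumptions~2.2 and~2.3]{eju} are dropped.

Integrating (ii), (iii) and (iv) gives, respectively,
\begin{gather}
q(x)/\log x\to\infty, \label{eq:fast}\\
|q''(y)|\le (x/y)^{c_1}|q''(x)|\qquad(y\ge x>a), \label{eq:qsec}\\
q(x)/x\ \text{is decreasing},\qquad q(x)=O(x^\alpha),\qquad q'(x)=O(x^{\alpha-1}). \label{eq:growth}
\end{gather}
By~\eqref{eq:fast}, the sums $\sum_{k>x}k^jp(k)^\gamma$ with $j\ge0$, $\gamma>0$ decay faster than any power of $x$. In particular all moments of $X$ are finite. We denote the mean by $\mu$ and the variance by $\sigma^2$, and consider sequences $N_n$ such that $\mu n+N_n\in\N$.

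\subsubsection*{Critical scale}
By~\eqref{eq:qsec}, $|q''|$ decreases strictly to zero. For large $n$ we may therefore define $x_n^*\to\infty$ and $N_n^*$, as in~\cite{eju}, by
\be\label{eq:star}
n\sigma^2|q''(x_n^*)|=1,\qquad N_n^*=x_n^*+n\sigma^2q'(x_n^*).
\ee
The convex function $x+n\sigma^2q'(x)$ is stationary at $x_n^*$, so
\be\label{eq:tangent}
n\sigma^2q'(x)\ge N_n^*-x\qquad(x>a).
\ee
Moreover
\be\label{eq:scales}
\sqrt n\ll N_n^*=O\bigl(n^{1/(2-\alpha)}\bigr).
\ee
The lower bound follows from $(N_n^*)^2\ge 4n\sigma^2x_n^*q'(x_n^*)$ and (ii), the upper bound from~\eqref{eq:growth} and~\eqref{eq:tangent} at $x=n^{1/(2-\alpha)}$.

\subsubsection*{Cumulants and Cram\'er series}
Let $\kappa_j$ be the cumulants of $X$. Consider the formal series $\varphi(t)=\sum_{j\ge2}\kappa_jt^j/j!$ and the formal solution $t(\tau)=\tau/\sigma^2+\cdots$ of $\varphi'(t)=\tau$. The Cram\'er coefficients $\lambda_j$ are defined by\footnote{This is the sign convention of the theorems in~\cite{eju}. In Definition~2.8 there, the right-hand side is printed with the opposite sign.}
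\be\label{eq:cramer}
\tau t(\tau)-\varphi(t(\tau))=\frac{\tau^2}{2\sigma^2}-\tau^3\sum_{j\ge0}\lambda_j\tau^j.
\ee
For $r\in\N$ we use the polynomials
\[
\varphi_r(t)=\sum_{j=2}^{r+2}\kappa_j\frac{t^j}{j!},\qquad I_r(\tau)=\frac{\tau^2}{2\sigma^2}-\tau^3\sum_{j=0}^{r-1}\lambda_j\tau^j,
\]
and the local inverse $t_r$ of $\varphi_r'$ with $t_r(0)=0$. The left-hand side of~\eqref{eq:cramer} has derivative $t(\tau)$, whose coefficients up to order $r+1$ involve only $\kappa_2,\ldots,\kappa_{r+2}$. Hence
\be\label{eq:legendre}
\tau t_r(\tau)-\varphi_r(t_r(\tau))=I_r(\tau)+O(|\tau|^{r+3})\qquad(\tau\to0).
\ee

\subsection{Main theorems}
The cost of one jump of size $x$, the remaining excess being left to small steps, is
\[
f_{nr}(x)=q(x)+nI_r\Bigl(\frac{N_n-x}{n}\Bigr).
\]
When $\liminf N_n/N_n^*>1$, let $x_{nr}$ be the largest zero of $f_{nr}'$ in $(a,N_n)$.\footnote{The restriction to $x<N_n$ is implicit in~\cite{eju}; see Proposition~2.12 there. It excludes the spurious zeros that the polynomial $I_r$ may create at distance of order $n$ to the right of $N_n$.} Lemma~\ref{lem:critical} shows that it exists, that
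\[
x_{nr}=N_n+O(N_n^*),
\]
and that $1-n\sigma^2|q''(x_{nr})|\ge c$. Set
\[
V_n=\frac{\exp(-nI_r(N_n/n))}{\sqrt{2\pi n\sigma^2}},\qquad
H_n=\frac{n\exp(-f_{nr}(x_{nr}))}{\sqrt{1-n\sigma^2|q''(x_{nr})|}}.
\]
The following are Theorems~2.9--2.11 of~\cite{eju}, with the same ranges of $N_n$ and the same conditions on~$r$, under Assumption~\ref{ass} alone.

\begin{theorem}\label{thm:moderate}
If $\sqrt n\ll N_n\le(1+o(1))N_n^*$ and $n(N_n/n)^r\to0$, then
\[
\P(S_n=\mu n+N_n)\sim V_n.
\]
\end{theorem}

\begin{theorem}\label{thm:critical}
If $\liminf N_n/N_n^*>1$, $N_n=O(n^{1/(2-\alpha)})$ and $n(N_n^*/n)^r\to0$, then
\[
\P(S_n=\mu n+N_n)\sim V_n+H_n.
\]
\end{theorem}

\begin{theorem}\label{thm:large}
If $N_n\gg n^{1/(2-\alpha)}$ and $n(N_n^*/n)^r\to0$, then
\[
\P(S_n=\mu n+N_n)\sim n\exp\bigl(-f_{nr}(x_{nr})\bigr).
\]
\end{theorem}

\subsection{Application to logarithmic hazard functions}
For $p(k)=c\exp(-(\log k)^\beta)$ we have
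\[
xq'(x)=\beta(\log x)^{\beta-1}\ll q(x),\qquad xq''(x)\sim-q'(x),\qquad xq'''(x)\sim2|q''(x)|.
\]
So Assumption~\ref{ass} and the three theorems hold for every $\beta>1$, including the lognormal exponent $\beta=2$. In~\cite[Section~2.4]{eju} the condition is $\beta>2$, and a footnote suggests that this restriction is technical. As far as the three theorems are concerned, that is indeed the case.

\section{Proof strategy}\label{sec:strategy}

From now on $r$ is fixed and satisfies
\be\label{eq:r}
n(N_n^*/n)^r\to0.
\ee
By~\eqref{eq:scales}, this holds for all large $r$ and forces $r\ge3$. Nothing is lost in Theorem~\ref{thm:moderate}, where increasing $r$ changes $\log V_n$ only by $O(n(N_n/n)^{r+3})=o(1)$. We write $N,N^*,x^*,f$ for $N_n,N_n^*,x_n^*,f_{nr}$ and set
\[
h=n^{1/r},\qquad L=n/h,\qquad v=n\sigma^2,\qquad J(y)=nI_r(y/n),
\]
so that $f(x)=q(x)+J(N-x)$. Condition~\eqref{eq:r} says exactly that $N^*\ll L$. The scales are thus ordered as
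\[
h\le n^{1/3}\ll\sqrt n\ll N^*\ll L\ll n.
\]
Uniformly in any range $|y|=o(n)$, and in particular for $|y|\le2L$,
\be\label{eq:J}
J(y)\sim\frac{y^2}{2v},\qquad J'(y)\sim\frac yv,\qquad J''(y)\sim\frac1v,\qquad J'''(y)=O(n^{-2}).
\ee
We call a step \emph{short} if it is at most $h$ and \emph{long} otherwise. Accordingly we split $p=A+B$ with $A=p\one_{[1,h]}$ and $B=p\one_{(h,\infty)}$, viewed as functions on $\Z$.

\medskip
\textbf{Step 1: At most one long step.} In the binomial expansion of $(A+B)^{*n}$ only the first two terms matter, whatever the value of the sum (Lemma~\ref{lem:one}).

\medskip
\textbf{Step 2: Short steps.} The short steps produce an excess $y$ with probability asymptotic to $\e{-J(y)}/\sqrt{2\pi v}$ when $|y|\le2L$, and with probability at most $\e{-c|y|/h}$ when $|y|\ge L$ (Lemma~\ref{lem:short}).

\medskip
\textbf{Step 3: Sum over the long step.} The first two steps lead to the sum
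\be\label{eq:Sigma}
\Sigma_n=\frac{n}{\sqrt{2\pi v}}\sum_{x\in W\cap\N}\e{-f(x)},\qquad
W=\begin{cases}(h,N+L]&\text{if }N\le2L,\\ (N-L,N+L]&\text{if }N>2L.\end{cases}
\ee
The window is chosen so that $|N-x|\le2L$ for $x\in W$, while $|N-x|\ge L$ for all other $x>h$. Up to the critical scale $\Sigma_n$ is negligible (Lemma~\ref{lem:sub}). Above it, Laplace's method produces $H_n$ (Lemma~\ref{lem:critical}).

\medskip
\textbf{Step 4: Remote terms.} The long steps outside $W$ do not contribute, and neither does the term without a long step when $N>2L$. Thus $\P(S_n=\mu n+N)\sim V_n\one_{\{N\le2L\}}+\Sigma_n$ (Proposition~\ref{prop:reduction}).

\section{Truncation. Exponential tilting}\label{sec:truncation}

\subsection{At most one long step}

\begin{lemma}\label{lem:one}
For large $n$, at every point of $\Z$,
\[
A^{*n}+n\,A^{*(n-1)}*B\ \le\ p^{*n}\ \le\ A^{*n}+(n+1)\,A^{*(n-1)}*B.
\]
\end{lemma}

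\begin{proof}
For $h<k\le\ell$, concavity and Assumption~\ref{ass}(iv) give $q(k+\ell)-q(\ell)\le kq'(k)\le\alpha q(k)$, that is, $p(k)p(\ell)\le p(k)^{1-\alpha}p(k+\ell)$. For $x>2h$ we therefore have
\[
(B*B)(x)\le2p(x)\sum_{k>h}p(k)^{1-\alpha},\qquad\text{while}\qquad (A*B)(x)\ge p(1)p(x-1)\ge p(1)p(x).
\]
The sum over $k$ is $o(n^{-2})$ by~\eqref{eq:fast}, and $B*B$ vanishes for $x\le2h$. Hence $B*B\le n^{-2}A*B$ everywhere. By iteration, $A^{*(n-j)}*B^{*j}\le n^{2-2j}A^{*(n-1)}*B$ for $2\le j\le n$. Now expand $(A+B)^{*n}$ and use $\sum_{j\ge2}\binom nj n^{2-2j}\le\sum_{j\ge2}1/j!<1$.
\end{proof}

\subsection{Short steps}

\begin{lemma}\label{lem:short}
Let $\nu\in\{n-1,n\}$ and $\mu n+y\in\Z$. Then
\begin{enumerate}
\item[(a)] $A^{*\nu}(\mu n+y)\sim\e{-J(y)}/\sqrt{2\pi v}$, uniformly for $|y|\le2L$;
\item[(b)] $A^{*\nu}(\mu n+y)\le\exp(-|y|/(3\sigma^2h))$ for $|y|\ge L$.
\end{enumerate}
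\end{lemma}

\begin{proof}
For real $t=O(1/h)$, set $M(t)=\sum_kA(k)\e{tk}$ and let $\mu_t=M'(t)/M(t)$ be the mean of the tilted law $p_t(k)=A(k)\e{tk}/M(t)$. On the support of $A$ the product $tk$ is bounded. Taylor's formula for the exponential and~\eqref{eq:fast} therefore give
\[
M(t)=P(t)+O(h^{-r-3}),\qquad M'(t)=P'(t)+O(h^{-r-2}),\qquad\text{where}\quad P(t)=\sum_{j=0}^{r+2}\E[X^j]\frac{t^j}{j!}.
\]
Since $h^r=n$, the definition of the cumulants yields
\be\label{eq:logM}
\log M(t)=\mu t+\varphi_r(t)+o(1/n),\qquad \mu_t=\mu+\varphi_r'(t)+o(1/n).
\ee
With $m=\mu n+y$ it follows that
\be\label{eq:tilt}
A^{*\nu}(m)=M(t)^\nu\e{-tm}\,p_t^{*\nu}(m)=\e{n\varphi_r(t)-ty+o(1)}\,p_t^{*\nu}(m).
\ee
For (b), take $t=\operatorname{sgn}(y)/(\sigma^2h)$ and use $p_t^{*\nu}\le1$ together with $n\varphi_r(t)\sim L/(2\sigma^2h)\to\infty$.

For (a), it suffices to consider an arbitrary sequence $y=y_n$ with $|y|\le2L$. Take $t=t_r(y/n)=O(1/h)$. By~\eqref{eq:legendre} the exponent in~\eqref{eq:tilt} is $-J(y)+o(1)$, and by~\eqref{eq:logM} the difference $d=m-\nu\mu_t$ is bounded. We have $p_t\le Cp$ and $p_t\to p$ pointwise, so the variance of $p_t$ tends to $\sigma^2$ and its third moment stays bounded. Hence $\chi(\theta)=\sum_kp_t(k)\e{\ii\theta(k-\mu_t)}$ satisfies $\chi(\theta/\sqrt n)^\nu\to\e{-\sigma^2\theta^2/2}$ for every $\theta$. Also
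\[
|\chi(\theta)|^2\le1-2p_t(1)p_t(2)(1-\cos\theta)\le\e{-c\theta^2}\qquad(|\theta|\le\pi).
\]
By Fourier inversion and dominated convergence,
\[
\sqrt n\,p_t^{*\nu}(m)=\frac1{2\pi}\int_{-\pi\sqrt n}^{\pi\sqrt n}\chi(\theta/\sqrt n)^\nu\e{-\ii\theta d/\sqrt n}\,\dd\theta\ \longrightarrow\ \frac1{\sqrt{2\pi\sigma^2}}.\qedhere
\]
\end{proof}

\section{Critical point and Laplace's method}\label{sec:laplace}

We turn to Step~3. The estimates~\eqref{eq:J} apply to $y=N-x$ for all $x$ in the closure of $W$.

\subsection{Up to the critical scale}

\begin{lemma}\label{lem:sub}
If $\sqrt n\le N\le(1+o(1))N^*$, then $\Sigma_n=o(V_n)$.
\end{lemma}

\begin{proof}
Set $\eps=(1-\alpha)/3$, so that $(1-2\eps)/\alpha\ge1+\eps$. Let $h<x\le N$; in particular $x\le2N^*$. Assumption~\ref{ass}(iv) and~\eqref{eq:tangent} give
\begin{align*}
vq(\eps x)&\ge\frac{\eps x}{\alpha}(N^*-\eps x)\ge\eps(1+\eps)xN^*,\\
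vq(x)-vq(\eps x)&\ge\int_{\eps x}^x(N^*-s)\,\dd s\ge(1-\eps)xN^*-\frac{x^2}2.
\end{align*}
Adding these, we find
\[
vq(x)\ge(1+\eps^2)xN^*-\frac{x^2}2\ge\Bigl(1+\frac{\eps^2}2\Bigr)\Bigl(xN-\frac{x^2}2\Bigr).
\]
On the other hand, integrating $J'(y)\sim y/v$ gives $J(N)-J(N-x)\sim(xN-x^2/2)/v$. So for some fixed $\gamma\in(0,1)$,
\[
J(N)-J(N-x)\le(1-\gamma)q(x).
\]
This inequality extends from $x=N$ to $N<x\le N+L$, because $J(N-x)\ge0=J(0)$ and $q$ increases. Thus $f\ge J(N)+\gamma q$ on $W$, and $\Sigma_n\le nV_n\sum_{k>h}p(k)^\gamma=o(V_n)$.
\end{proof}

\subsection{Above the critical scale}

\begin{lemma}\label{lem:critical}
Suppose that $\liminf N/N^*>1$. Then $z=x_{nr}$ exists for large $n$, and
\begin{enumerate}
\item[(a)] $N-2N^*\le z<N$, $\ f(z)\le q(N)$, and $1-v|q''(z)|\ge c$;
\item[(b)] $\Sigma_n=(1+o(1))H_n+o(V_n)\one_{\{N\le2L\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
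Fix $\delta\in(0,1)$ with $N\ge(1+3\delta)N^*$. We cut the window at $u=x^*+\delta N^*$, which satisfies $(1+\delta)x^*\le u\le2N^*$ and $\sqrt n\ll u\ll L$. On the interval $W^+=W\cap[u,\infty)$ we have $v|q''|\le(1+\delta)^{-c_1}<1$ by~\eqref{eq:qsec} and~\eqref{eq:star}, and then $0<q'''\le c_2/(vu)$ by Assumption~\ref{ass}(iii). Together with~\eqref{eq:J} this gives
\be\label{eq:convex}
c\le vf''\le2,\qquad f'''=o(n^{-3/2})\qquad\text{uniformly on }W^+.
\ee

(a) Let $w=N-vq'(x^*)-\delta N^*$. By~\eqref{eq:star}, $w\ge u+\delta N^*$ and $w\ge N-2N^*$, so $w\in W^+$. Since $q'$ decreases,
\[
vf'(w)\le vq'(x^*)-(1+o(1))(N-w)=-\delta N^*+o(N^*)<0,
\]
whereas $f'(N)=q'(N)>0$. By~\eqref{eq:convex}, $f'$ has exactly one zero $z$ in $W^+$. It lies in $(w,N)$ and minimizes $f$ on $W^+$. Hence $z=x_{nr}$ and $f(z)\le f(N)=q(N)$, and (a) follows.

(b) The distance from $z$ to either end of $W^+$ is at least $\delta N^*\gg\sqrt v$. By~\eqref{eq:convex}, the difference $f(z+s\sqrt v)-f(z)$ equals $vf''(z)s^2/2+o(1)$ uniformly for bounded $s$, and it is at least $cs^2$ whenever $z+s\sqrt v\in W^+$. Comparing the Riemann sum with a Gaussian integral, we obtain
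\[
\frac n{\sqrt{2\pi v}}\sum_{x\in W^+\cap\N}\e{-f(x)}\sim\frac{n\e{-f(z)}}{\sqrt{vf''(z)}}\sim H_n,
\]
where the last step uses $vf''(z)=1-v|q''(z)|+o(1)$. If $N>2L$, then $W^+=W$ and we are done.

Let $N\le2L$, so that the terms with $h<x<u$ remain. We claim that $f$ has no local minimum in $(h,u)$. At any zero $x\in[h,u]$ of $f''$ we have $|q''(x)|=J''(N-x)\ge1/(2v)$, hence
\[
f'''(x)\ge\frac{c_1}{2vu}-O(n^{-2})>0.
\]
So once $f''$ is non-negative, it remains positive up to $u$. A local minimum in $(h,u)$ would thus force $f'(u)>0$, which contradicts $u<z$. This proves the claim, and it follows that $f\ge\min(f(h),f(u))$ on $[h,u]$.

Since $J'=O(1/h)$ on $[-2L,2L]$, we have $f(h)=q(h)+J(N)+O(1)$. Since $z-u\ge\delta u/2$, \eqref{eq:convex} gives $f(u)\ge f(z)+cu^2/n$. The remaining terms therefore contribute at most
\[
\frac{nu}{\sqrt{2\pi v}}\bigl(\e{-f(h)}+\e{-f(u)}\bigr)\le Cn^2\e{-q(h)}\,V_n+C\frac u{\sqrt n}\e{-cu^2/n}\,H_n=o(V_n)+o(H_n),
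\]
by~\eqref{eq:fast} and $u\gg\sqrt n$.
\end{proof}

\section{Remote terms. Proof of the main theorems}\label{sec:proofs}

\subsection{Remote terms}
By Lemma~\ref{lem:short}(b), an excess beyond $L$ costs the short steps at least $c/h$ per unit. The next lemma says that a long step carries it more cheaply.

\begin{lemma}\label{lem:cheap}
We have $\sup_{x\ge L}q(x)/x=o(1/h)$.
\end{lemma}

\begin{proof}
Write $L=L_n$ and note that $h=L_n^{1/(r-1)}$. From $x^*\le N^*\ll L_n$ we get
\[
q'(L_n)\le q'(x^*)\le N^*/v=o(1/h)=o\bigl(L_n^{-1/(r-1)}\bigr).
\]
As $q'$ decreases and $L_{n+1}/L_n\to1$, this implies $q'(x)=o(x^{-1/(r-1)})$ as $x\to\infty$. Because $r\ge3$, integration gives $q(x)/x=o(x^{-1/(r-1)})$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:reduction}
For every sequence $N\ge\sqrt n$,
\[
\P(S_n=\mu n+N)\sim V_n\one_{\{N\le2L\}}+\Sigma_n.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:one},
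\[
\P(S_n=\mu n+N)\sim A^{*n}(\mu n+N)+n\sum_{x>h}p(x)A^{*(n-1)}(\mu n+N-x).
\]
By Lemma~\ref{lem:short}(a), the terms with $x\in W$ add up to $(1+o(1))\Sigma_n$, and the first term is $(1+o(1))V_n$ if $N\le2L$. The single term $x=\lceil N\rceil$ in~\eqref{eq:Sigma} shows that $\Sigma_n\ge\e{-q(N)}$. It is therefore enough to prove that everything else is $o(\e{-q(N)})$.

If $N>2L$, the first term is at most $\e{-q(N)-cN/h}$ by Lemmas~\ref{lem:short}(b) and~\ref{lem:cheap}. Next, let $x>h$ lie outside $W$ and set $y=N-x$, so that $|y|\ge L$. Then, uniformly in $x$,
\[
q(x)\ge q(N)-o(|y|/h).
\]
For $y<0$ this is monotonicity. For $y>0$ we have $N>L$ and, by~\eqref{eq:growth}, $q(x)\ge xq(N)/N=q(N)-yq(N)/N$, so Lemma~\ref{lem:cheap} applies. By Lemma~\ref{lem:short}(b), these $x$ contribute at most
\[
n\e{-q(N)}\sum_{x\in\Z:\,|N-x|\ge L}\e{-c|N-x|/h}\le Cnh\e{-cL/h}\e{-q(N)}.
\]
This is $o(\e{-q(N)})$ since $L/h\ge n^{1/3}$.
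\end{proof}

\subsection{Small steps: proof of Theorem~\ref{thm:moderate}}
Here $N\le2L$, and the theorem follows from Proposition~\ref{prop:reduction} and Lemma~\ref{lem:sub}. \qed

\subsection{Critical scale and big jump: proof of Theorems~\ref{thm:critical} and~\ref{thm:large}}
In both theorems $\liminf N/N^*>1$; for Theorem~\ref{thm:large} this is due to~\eqref{eq:scales}. Proposition~\ref{prop:reduction} and Lemma~\ref{lem:critical}(b) give
\be\label{eq:final}
\P(S_n=\mu n+N)\sim V_n\one_{\{N\le2L\}}+H_n.
\ee
By Lemma~\ref{lem:critical}(a), $H_n\ge n\e{-q(N)}$. Combining this with~\eqref{eq:J}, we see that along any subsequence
\be\label{eq:compare}
N\ll n\quad\text{and}\quad q(N)\ll N^2/n\qquad\Longrightarrow\qquad V_n=o(H_n).
\ee

In Theorem~\ref{thm:critical} we have $N\ll n$. Along the indices with $N>2L$, Lemma~\ref{lem:cheap} gives $q(N)\ll N/h\le N^2/n$. By~\eqref{eq:compare}, the indicator in~\eqref{eq:final} may be replaced by $1$, which proves that theorem.

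In Theorem~\ref{thm:large} we have $q(N)=O(N^\alpha)\ll N^2/n$. Along the indices with $N\le2L$ we also have $N\ll n$. By~\eqref{eq:compare}, the indicator may now be replaced by $0$. Finally $x_{nr}\sim N\gg x^*$, so $v|q''(x_{nr})|\le(x^*/x_{nr})^{c_1}\to0$ by~\eqref{eq:qsec}, and $H_n\sim n\exp(-f_{nr}(x_{nr}))$. \qed

\end{document}
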